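\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ee}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Spreading of the Fibonacci quantum walk]{Logarithmic corrections to ballistic spreading for the Fibonacci quantum walk}
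\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spreading rate of the quantum walk on $\Z$ whose two coins alternate in time according to the Fibonacci word. Since the simulations of Ribeiro, Milman and Mosseri in 2004, its standard deviation has been described by a power law $t^c$ with an angle-dependent exponent $c<1$. We show that the walk is sub-ballistic, but that this power law is false. For almost every pair of coin angles, the standard deviation is of exact order $t/(\log t)^{3/2}$. On a dense family of lines of golden slope, it is of exact order $t/(\log t)^{1/2}$. General unitary coins are also treated.
\end{abstract}

\maketitle

\section{Introduction}
A quantum walk with a fixed coin typically spreads linearly in time, and a walk whose coin is drawn at random at each step typically spreads diffusively. The Fibonacci quantum walk is a standard model between these two cases. Its spreading rate has so far been estimated from simulations. Here we compute it. Subsections~\ref{sec:ex}--\ref{sec:gen} contain the results, and Subsection~\ref{sec:back} compares them with earlier work.

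\subsection{Motivating example}\label{sec:ex}
Define words by $\mathbf w_0=B$, $\mathbf w_1=A$ and $\mathbf w_{n+1}=\mathbf w_n\mathbf w_{n-1}$. Their lengths $F_n$ are the Fibonacci numbers, and they converge to the Fibonacci word $w_1w_2w_3\cdots=ABAAB\cdots$. Let $S$ be the shift on $l^2(\Z;\C^2)$,
\[
(S\psi)(x)={}^t\bigl(\psi^L(x+1),\,\psi^R(x-1)\bigr).
\]
Given two coins $C_A,C_B\in\mathrm U(2)$ and a unit vector $f\in\C^2$, we put
\[
\psi_t=SC_{w_t}\cdots SC_{w_2}SC_{w_1}(\delta_0\otimes f).
\]
Let $X_t$ be the random variable with law $\|\psi_t(x)\|^2$, and let $\sigma(t)$ be its standard deviation. Our main concern is the case
\begin{equation}\label{eq:real}
C_A=C(\alpha),\quad C_B=C(\beta),\qquad
C(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
The generalized Hadamard coins $\operatorname{diag}(1,-1)C(\theta)$ give the same law of $X_t$.

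Ribeiro, Milman and Mosseri \cite{RMM} simulated this walk for several thousand steps, with $(\alpha,\beta)=(\pi/3,\pi/6)$ as their first example. They reported $\sigma(t)\sim t^{c(\alpha,\beta)}$ with $c(\alpha,\beta)<1$ for generic angles. They also saw ridges in the graph of $c(\alpha,\beta)$, along lines whose slope is related to the golden mean, and left these unexplained.

For $(\pi/3,\pi/6)$, we shall prove
\begin{equation}\label{eq:ex}
\sigma(t)\asymp\frac{t}{(\log t)^{3/2}}\qquad(t\to\infty).
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants. The right hand side has slope about $0.8$ on a log-log plot near $t=2000$, so it is hard to tell from a power law in a simulation.

The heuristic reason for \eqref{eq:ex} is the following. At momentum $k=0$ the two steps commute. A wave of small momentum $k$ therefore behaves for a long time like a free particle, with velocity proportional to $k$. When we pass from time $F_n$ to time $F_{n+1}$, it loses a fixed fraction of its speed with a probability of order $|k|$. At time $t$, only the momenta $|k|\lesssim1/\log t$ have kept their speed. They contribute $t^2\int_0^{1/\log t}k^2\,dk$ to the variance.

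\subsection{Definition of the resonant angles and the spreading rate}
Put $\ph=(1+\sqrt5)/2$ and $p=1/\ph$. In this subsection the coins are given by \eqref{eq:real}, and we assume
\[
\delta:=\alpha-\beta\notin\pi\Z .
\]
Our first result needs no arithmetic condition.

\begin{theorem}\label{thm:all}
We have $\sigma(t)^2=O(t^2/\log t)$. If $(\alpha,\beta)\notin(\frac\pi2\Z)^2$, then
\[
\lim_{n\to\infty}\frac{\log\sigma(F_n)}{\log F_n}=1 .
\]
In particular, for these angles, $\sigma(t)=O(t^c)$ fails for every $c<1$.
\end{theorem}

For the excluded angles, each coin is diagonal or anti-diagonal, and no interference takes place. To describe the exact order of $\sigma(t)$, we put
\[
\omega_\ell=p\alpha+p^2\beta+\pi p\ell\qquad(\ell\in\Z).
\]

\begin{definition}
The pair $(\alpha,\beta)$ is \emph{resonant} if $\sin\omega_\ell=0$ for some $\ell$. It is \emph{Diophantine} if $\inf_\ell(1+|\ell|)^{1+\nu}|\sin\omega_\ell|>0$ for every $\nu>0$. For a Diophantine pair, we put
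\begin{equation}\label{eq:m}
m=m(\alpha,\beta)=\frac{\sin^2\delta}{2}\sum_{\ell\in\Z}\frac{\cot\omega_\ell}{(\delta+\pi\ell)^2}.
\end{equation}
\end{definition}

The series converges absolutely, and $2|mk|$ is the initial speed at small momentum $k$ (Lemma~\ref{lem:mass}).

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item If $(\alpha,\beta)$ is resonant, then $\sigma(t)^2\asymp t^2/\log t$.
\item There are absolute constants $c,C>0$ such that, for every Diophantine pair,
\[
c\,\frac{m^2}{|\sin\delta|^3}\le\liminf_{t\to\infty}\frac{(\log t)^3}{t^2}\sigma(t)^2
\le\limsup_{t\to\infty}\frac{(\log t)^3}{t^2}\sigma(t)^2\le C\,\frac{m^2}{|\sin\delta|^3}.
\]
\item Almost every pair is Diophantine with $m\neq0$. Every pair of rational multiples of $\pi$ with $\delta\notin\pi\Z$ is Diophantine, and $m(\pi/3,\pi/6)>0$.
\end{enumerate}
\end{theorem}

The resonant pairs fill countably many lines of slope $-\ph$. On them, the variance exceeds its typical size by a factor $(\log t)^2$. This accounts for ridges of the kind seen in \cite{RMM}.

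\subsection{Long-time behavior for general coins}\label{sec:gen}
We now allow arbitrary coins, except those for which the walk reduces to a time-independent one.

\begin{assumption}
The coins $C_A,C_B$ are not proportional, and they are not both diagonal.
\end{assumption}

We call $k\in\R$ a \emph{commuting momentum} if the matrices $\operatorname{diag}(e^{ik},e^{-ik})C_A$ and $\operatorname{diag}(e^{ik},e^{-ik})C_B$ commute.

\begin{theorem}\label{thm:gen}
Under Assumption, the following hold.
\begin{enumerate}
\item If there is no commuting momentum, then $\sigma(t)=O(t^\gamma)$ for some $\gamma<1$.
\item If there is a commuting momentum, then $\sigma(t)^2=O(t^2/\log t)$. If, in addition, a common eigenvector of the two matrices has entries of different moduli, then $\sigma(t)^2\asymp t^2/\log t$.
\end{enumerate}
\end{theorem}

When the two moduli are equal, the walk is equivalent to one with coins \eqref{eq:real}; see Subsection~\ref{sec:normal}. In all cases, most of the probability moves polynomially slower than $t$.

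\begin{proposition}\label{prop:bulk}
Under Assumption, for every $\eta>0$ there is $\gamma<1$ such that
\[
\limsup_{t\to\infty}\mathbb P(|X_t|>t^\gamma)\le\eta .
\]
\end{proposition}

\begin{remark}
We do not prove that the limit in Theorem~\ref{thm:sharp} (2) exists, and we do not find the best $\gamma$ in Theorem~\ref{thm:gen} (1). The exact order of $\sigma(t)$ also remains open for a null set of angles: the Diophantine pairs with $m=0$, and the pairs which are neither Diophantine nor resonant.
\end{remark}

\subsection{Background, motivation, and related works}\label{sec:back}
Linear spreading for a fixed coin is described by the weak limit theorems of Konno \cite{Ko} and of Grimmett, Janson and Scudo \cite{GJS}. We use the momentum representation as in the latter paper. Diffusion for coins which are random in time was proved in \cite{AVWW,Jo}, and revivals for a quasi-periodically rotated coin in \cite{CW}. Walks whose coins follow the Fibonacci word in \emph{space} form a different model, for which rigorous power-law bounds are available \cite{DFO}.

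The model considered here was introduced in \cite{RMM} and studied further in \cite{Am,Bo,LG,Ro}. Romanelli \cite{Ro} connected the observed power law with the decay of correlations of the trace map. To our knowledge, the order of $\sigma(t)$ had not been established for any non-degenerate pair of angles.

The trace map goes back to \cite{KKT}, and Sutherland \cite{Sut} used it for a driven spin. At the critical value of its invariant, it is a factor of a toral automorphism. Damanik and Gorodetski \cite{DG1,DG2} perturbed this picture to study the weakly coupled Fibonacci Hamiltonian, and we borrow that point of view. Their level surfaces are non-compact and carry uniformly hyperbolic dynamics. Ours are the spheres on the other side of the critical level. There, Yessen \cite{Ye} found large hyperbolic sets, but also homoclinic tangencies and elliptic islands, so uniform hyperbolicity is not available. We use instead a monotone energy (Lemma~\ref{lem:E}). It drops by a fixed factor whenever an orbit leaves the hyperbolic region, and so we never have to follow an orbit through the complement of that region.

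Two results from the literature on the trace map are used, and only for the second assertion of Theorem~\ref{thm:all}. They are stated in Subsection~\ref{sec:exp}.

\subsection{Plan of the paper}
Section~\ref{sec:mom} introduces the energy and relates it to the variance. Section~\ref{sec:near} compares nearly commuting steps with a toral automorphism. In Section~\ref{sec:est}, we estimate the speed from below and from above on intervals of momenta. The theorems are deduced in Section~\ref{sec:proof}.

In Sections~\ref{sec:mom}--\ref{sec:est}, the positive constants $c,C$ and those in $O(\cdot)$ are absolute unless a dependence is indicated.

\section{Momentum representation}\label{sec:mom}
\subsection{A monotone energy}
Scalar factors do not affect $X_t$, so we assume $C_A,C_B\in\mathrm{SU}(2)$. We identify $\mathrm{SU}(2)$ with the unit quaternions by
\[
e_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
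e_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad
e_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix},
\]
and the pure quaternions with $\R^3$. Then $C(\theta)=e^{\theta e_1}$. Under the Fourier transform, $S$ becomes $e^{ke_3}$ and the position becomes $i\partial_k$. Put
\[
W_t(k)=e^{ke_3}C_{w_t}\cdots e^{ke_3}C_{w_1},\qquad v_t=W_t^{-1}W_t'=\sum_{s=1}^tW_s^{-1}e_3W_s,
\]
where the prime stands for $\partial_k$. We also put $q_0=e^{ke_3}C_B$ and $q_n=W_{F_n}$ for $n\ge1$, so that $q_{n+1}=q_{n-1}q_n$. Define
\[
x_n=\re q_n,\quad a_n=\im q_n,\quad \xi_n=\ph^{-n}q_n^{-1}q_n',\quad R_ny=q_n^{-1}yq_n .
\]
Differentiation of the recursion gives
\begin{equation}\label{eq:xi}
\xi_{n+1}=p\,\xi_n+p^2R_n\xi_{n-1},\qquad p+p^2=1 .
\end{equation}
Since $[q_n,q_{n+1}]=[q_n,q_{n-1}]q_n$, the quantity
\[
\e=\e(k):=\tfrac12\bigl|[q_n,q_{n+1}]\bigr|=|a_n\times a_{n+1}|
\]
does not depend on $n$. It is $2$-Lipschitz in $k$, and its zeros are the commuting momenta. We define the \emph{energy} and its local loss by
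\[
E_n=|\xi_{n+1}|^2+p^2|\xi_n|^2,\qquad D_n=E_{n-2}-E_{n+1}.
\]

\begin{lemma}\label{lem:E}
We have $E_0\le1$ and $E_{n-1}-E_n=\ph|\xi_{n+1}-\xi_n|^2$. Moreover, for $n\ge2$,
\begin{gather}
|\xi_{n+1}-\xi_n|+|a_n\times\xi_n|+|a_{n+1}\times\xi_n|\le C\sqrt{D_n},\label{eq:align}\\
E_n\le Ce^{-c\e^2n},\label{eq:crude}\\
|\xi_n'|\le C\sum_{i\le n}\ph^iE_i .\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
We have $E_0=2p^2$. By \eqref{eq:xi},
\[
|\xi_{n+1}|^2=p|\xi_n|^2+p^2|\xi_{n-1}|^2-p^3|\xi_n-R_n\xi_{n-1}|^2,\qquad
\xi_{n+1}-\xi_n=p^2(R_n\xi_{n-1}-\xi_n).
\]
This gives the identity for $E_{n-1}-E_n$. It also gives
$(R_n-1)\xi_{n-1}=\ph^2(\xi_{n+1}-\xi_n)+(\xi_n-\xi_{n-1})$.
Since $|(R_n-1)y|=2|a_n\times y|$, we obtain \eqref{eq:align}.

The sine of the angle between two lines satisfies the triangle inequality. Hence
\begin{equation}\label{eq:sine}
|y|\,|b\times\tilde b|\le|b|\,|\tilde b\times y|+|\tilde b|\,|b\times y|\qquad(y,b,\tilde b\in\R^3).
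\end{equation}
With \eqref{eq:align}, this yields $\e^2E_n\le CD_n$. Thus $(1+c\e^2)E_{n+1}\le E_{n-2}$, which proves \eqref{eq:crude}.

Finally, $y_n=\ph^n\xi_n$ satisfies $y_0'=y_1'=0$ and $|y_{n+1}'|\le|y_n'|+|y_{n-1}'|+2|y_n||y_{n-1}|$. Solving this recursion gives \eqref{eq:second}.
\end{proof}

\subsection{Commuting momenta}\label{sec:normal}
Multiplying both coins on the left by $e^{k_0e_3}$ only translates $k$, and leaves the law of $X_t$ unchanged. If there is a commuting momentum, we may therefore assume that it is $0$. Then
\begin{equation}\label{eq:normal}
C_A=e^{\alpha N},\qquad C_B=e^{\beta N}
\end{equation}
for some unit vector $N\in\R^3$ and real $\alpha,\beta$. With $\delta=\alpha-\beta$, we have $q_1=q_0e^{\delta N}$, so $\e=|\sin\delta|\,|N\times a_0|$. Here $|N\times a_0|$ is the distance from $q_0$ to the plane spanned by $1$ and $N$. This distance is invariant under right multiplication by $e^{\beta N}$. Hence
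\begin{equation}\label{eq:b}
\e(k)=b\,|\sin k|,\qquad b:=|\sin\delta|\,|N\times e_3| .
\end{equation}
Assumption gives $b>0$. In particular, $\e$ always has finitely many zeros modulo $2\pi$.

The entries of an eigenvector of $N$ have equal moduli if and only if $N\cdot e_3=0$. In that case, conjugation by a diagonal matrix takes $N$ to $e_1$, and we recover \eqref{eq:real} with another $f$.

\subsection{The variance}
Let $F_n\le t<F_{n+1}$. The prefix of length $t$ of the Fibonacci word is $\mathbf w_n$ followed by a prefix of length less than $F_{n-1}$. By induction,
\begin{equation}\label{eq:zeck}
W_t=q_{n_l}\cdots q_{n_1}\quad(n=n_1>\dots>n_l\ge1),\qquad |v_t|\le\sum_{i\le n}\ph^i|\xi_i| .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(dk/2\pi)$.

\begin{lemma}\label{lem:var}
Under Assumption, there are $\gamma<1$ and $C_*$, depending on the coins, such that
\[
\sigma(t)\le\|v_t\|\le3\sigma(t)+C_*t^\gamma .
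\]
\end{lemma}

\begin{proof}
We have $\mathbb E(X_t-\mu)^2=\|(iv_t-\mu)f\|^2$ for $\mu\in\R$, and $iv_t$ is Hermitian with eigenvalues $\pm|v_t|$. Taking $\mu=0$ gives the first inequality. Taking $\mu=\mathbb EX_t$ gives $\bigl\|\,|v_t|-|\mu|\,\bigr\|\le\sigma(t)$. On a set covering half of the circle, $\e$ is bounded below. There $|v_t|\le C_*t^\gamma$ by \eqref{eq:crude} and \eqref{eq:zeck}. Hence $|\mu|\le\sqrt2\sigma(t)+C_*t^\gamma$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen} (1) and Proposition~\ref{prop:bulk}]
On any compact set where $\e>0$, we have $|v_t|=O(t^{\gamma'})$ with some $\gamma'<1$. This proves Theorem~\ref{thm:gen} (1). For the proposition, take a smooth function $\chi$ which vanishes near the zeros of $\e$ and satisfies $\|1-\chi\|^2\le\eta$. Then $\|(\chi W_tf)'\|=O(t^{\gamma'})$. By Chebyshev's inequality, the mass of this part of the state in $|x|>t^\gamma$ tends to zero for $\gamma>\gamma'$. The other part has mass at most $\eta$.
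\end{proof}

\section{Nearly commuting steps}\label{sec:near}
\subsection{Comparison with a toral automorphism}
For $\theta=(\theta^0,\theta^1)\in\R^2$, put $M\theta=(\theta^1,\theta^0+\theta^1)$. Let $\ee_\pm$ be orthonormal eigenvectors of $M$ for the eigenvalues $\ph$ and $-p$, with $\ee_+=(1,\ph)/\sqrt{1+\ph^2}$. We put
\[
u_\pm(\theta)=\theta\cdot\ee_\pm,\qquad\Gamma=\pi\Z^2,\qquad\rho(\theta)=\dist(\theta,\Gamma).
\]
Let $\cP$ be the quotient of $\R^2$ by the maps $\theta\mapsto\pm\theta+2\gamma$ $(\gamma\in\Gamma)$, with the quotient distance. The maps $M^{\pm1}$ act on $\cP$ and are $\ph$-Lipschitz. The function $\rho$ descends to $\cP$, and we call its four zeros the \emph{cone points}.

Suppose $\e\le1/4$. The Gram matrix of $a_n,a_{n+1}$ has determinant $\e^2$. Write it as $(s_is_j)_{i,j=0,1}+\mu I_2$, where $\mu\in[0,\e]$ is its smaller eigenvalue, and put $\kappa=\sqrt{1-\mu}$. Since $x_n^2+s_0^2=x_{n+1}^2+s_1^2=\kappa^2$, there is $\theta_n\in\R^2$ such that
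\begin{equation}\label{eq:theta}
x_n+is_0=\kappa e^{i\theta_n^0},\quad x_{n+1}+is_1=\kappa e^{i\theta_n^1},\qquad
(s_0+is_1)^2=(a_n+ia_{n+1})\cdot(a_n+ia_{n+1}).
\end{equation}
The class of $\theta_n$ in $\cP$ is unique and continuous in $k$. We put $\rho_n=\rho(\theta_n)$, and note that $|a_n|+|a_{n+1}|\asymp\rho_n+\sqrt\e$. The singular value decomposition gives a unit vector $N_n$ with
\begin{equation}\label{eq:axis}
a_{n+i}=s_iN_n+O(\sqrt\e),\qquad q_{n+i}=e^{\theta_n^iN_n}+O(\sqrt\e)\qquad(i=0,1).
\end{equation}

For unit vectors $N,\tilde N$, the sum $\sum_{i=0,1}|e^{\theta^iN}-e^{\vt^i\tilde N}|^2$ is affine in $N\cdot\tilde N$. It is therefore smallest for $\tilde N=N$ or $\tilde N=-N$, and so is at least $c\dist_\cP(\theta,\vt)^2$. With \eqref{eq:axis}, this shows that on a set where $\e\le\be\le1/4$,
\begin{equation}\label{eq:pseudo}
\dist_\cP(\theta_{n+1},M\theta_n)\le C\sqrt{\be},\qquad
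\dist_\cP(\theta_n(k),\theta_n(\tilde k))\le C\bigl(\ph^n|k-\tilde k|+\sqrt{\be}\bigr).
\end{equation}
Away from the cone points, more is true.

\begin{lemma}\label{lem:g}
There are $K_0$ and a smooth function $g(\theta,\e)$, defined for $\rho=\rho(\theta)>K_0\sqrt\e$, such that
\[
|g|\le C\e^2\rho^{-3},\qquad|\partial_\theta g|\le C\e^2\rho^{-4},\qquad|\partial_\e g|\le C\e\rho^{-3},
\]
and the following hold whenever $\rho_n>K_0\sqrt\e$. The point $M\theta_n+g(\theta_n,\e)$ represents $\theta_{n+1}$. Moreover, $\theta_n$ can be chosen locally smooth in $k$, and for $n\ge2$ and one choice of sign,
\begin{equation}\label{eq:der}
\bigl|\theta_n'\mp\ph^{n+1}\sqrt{E_n}\,\ee_+\bigr|\le C\ph^n\rho_n^{-1}\bigl(\sqrt{\e E_n}+\sqrt{D_n}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta_n$ and $\Sigma=\sin^2\theta^0+\sin^2\theta^1\asymp\rho^2$. The Gram determinant is $\e^2=\mu(\mu+(1-\mu)\Sigma)$. Hence
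\[
\mu=\frac{2\e^2}{\Sigma+\sqrt{\Sigma^2+4(1-\Sigma)\e^2}}=O(\e^2\rho^{-2}),\qquad
\partial_\theta\mu=O(\e^2\rho^{-3}),\qquad\partial_\e\mu=O(\e\rho^{-2}).
\]
We have $x_{n+2}=\kappa^2\cos(\theta^0+\theta^1)$ and $a_{n+1}\cdot a_{n+2}=x_n-x_{n+1}x_{n+2}$. Thus the number $\tilde s=\tilde s_0+i\tilde s_1$ attached to the index $n+1$ satisfies
\[
\tilde s^2=x_{n+2}^2-x_{n+1}^2+2i(x_n-x_{n+1}x_{n+2})=\zeta^2+\mu h(\theta,\mu),\qquad
\zeta=\sin\theta^1+i\sin(\theta^0+\theta^1).
\]
Here $h$ is smooth with bounded derivatives, and $|\zeta|\asymp\rho$. For large $K_0$, we can take $\tilde s=\zeta\sqrt{1+\mu h/\zeta^2}$. By \eqref{eq:theta}, $\theta_{n+1}-M\theta$ is then a smooth function of $(\theta,\mu,\tilde s-\zeta)$, with bounded derivatives, which vanishes when $\mu=\tilde s-\zeta=0$. As a function of $(\theta,\mu)$, the difference $\tilde s-\zeta$ is $O(\mu/\rho)$, its $\theta$-derivative is $O(\mu/\rho^2)$, and its $\mu$-derivative is $O(1/\rho)$. The bounds on $g$ follow.

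To prove \eqref{eq:der}, put $y_n=\ph^n\xi_n$ and $\mathcal R=\ph^n\rho_n^{-1}\sqrt{\e E_n}$. We have $x_n'=-a_n\cdot y_n$ and $a_n'=x_ny_n+a_n\times y_n$. Differentiating the last identity in \eqref{eq:theta} and using \eqref{eq:axis}, we get $s_i'=N_n\cdot a_{n+i}'+O(\mathcal R)$. Therefore
\[
(\theta_n^i)'=\kappa^{-2}(x_{n+i}s_i'-s_ix_{n+i}')=N_n\cdot y_{n+i}+O(\mathcal R)\qquad(i=0,1).
\]
By \eqref{eq:align} and \eqref{eq:axis}, we also have
\[
\xi_{n+1}=\xi_n+O(\sqrt{D_n}),\qquad\rho_n|N_n\times\xi_n|\le C\bigl(\sqrt{\e E_n}+\sqrt{D_n}\bigr).
\]
Up to the error allowed in \eqref{eq:der}, $\theta_n'$ thus equals $\pm\ph^n|\xi_n|(1,\ph)$, and hence also $\pm\ph^{n+1}\sqrt{E_n}\,\ee_+$.
\end{proof}

We now fix a large absolute constant $K$. Given a small $\be>0$, we put
\[
r=K\sqrt{\be},\qquad\tilde g(\theta,\e)=\chi(\rho(\theta)/r)\,g(\theta,\e)\qquad(0\le\e\le\be),
\]
where $\chi$ is smooth, vanishes on $[0,1/2]$, and equals $1$ on $[1,\infty)$. By Lemma~\ref{lem:g}, we can choose $K$ so that
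\begin{gather}
|\tilde g|\le r/100,\qquad|\partial_\theta\tilde g|\le1/100,\qquad|\partial_\e\tilde g|\le1/r,\label{eq:gt}\\
|u_+(\theta_n')|\ge\ph^n\sqrt{E_n}\quad\text{whenever }\e\le\be,\ \rho_n\ge r\text{ and }D_n\le\be E_n.\label{eq:speed}
\end{gather}
The \emph{model orbit} starting at the index $j$ is defined by
\[
\vt_j=\theta_j,\qquad\vt_{i+1}=M\vt_i+\tilde g(\vt_i,\e(k)).
\]
It represents the true orbit $(\theta_i)$ until $\rho$ first drops below $r$. If $y\in\R^2$ satisfies $u_+(M^{n-j}y)=u_+(\vt_n)$, then
\begin{equation}\label{eq:shadow}
|\vt_i-M^{i-j}y|\le r/10+\ph^{j-i}|u_-(\vt_j-y)|\qquad(j\le i\le n).
\end{equation}
Indeed, we sum the errors $\tilde g$ as geometric series, backward for $u_+$ and forward for $u_-$.

\subsection{Loss of energy near the cone points}

\begin{lemma}\label{lem:loss}
\begin{enumerate}
\item There is $\rho_*>0$ such that, if $\e>0$, any $C\log(2/\e)$ consecutive indices contain an $n$ with $|a_n|+|a_{n+1}|\ge\rho_*$.
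\item There is $\Delta_*>0$ with the following property. Let $\e>0$ be small, and let $j\ge l:=\lceil\log_\ph(1/\e)\rceil$. If $\rho_j\le4K\sqrt\e$, then $E_{j+l}\le(1-\Delta_*)E_{j-l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a stretch of indices on which $|a_n|+|a_{n+1}|<\rho_*$. There, $b_n=\operatorname{sgn}(x_n)a_n$ satisfies
\[
b_{n+2}=b_n+b_{n+1}+O(|b_n|^2+|b_{n+1}|^2).
\]
Decompose $(b_n,b_{n+1})$ along the two eigenspaces of $M\otimes I_3$. Suppose that the expanding component is the larger one at the middle of the stretch. If $\rho_*$ is small, it stays the larger one and grows by a factor at least $3/2$ at each later step. In the other case, the same holds backward for the contracting component. Since $|b_n|+|b_{n+1}|\ge\sqrt\e$, the stretch has length $O(\log(2/\e))$.

(2) Changing the signs of $q_j$ and $q_{j+1}$ changes each $q_i$ by a sign, and does not affect $R_i$ or $\xi_i$. So we may assume that $q_j,q_{j+1}=1+O(\sqrt\e)$. Define $a^\pm$ by
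\[
a_j=a^++a^-,\qquad a_{j+1}=\ph a^+-pa^- .
\]
Then $|a^\pm|\le C\sqrt\e$ and $|a^+\times a^-|=\e/\sqrt5$. For either sign of $i$, the element $q_{j+i}$ is a word of length $O(\ph^{|i|})$ in $q_j^{\pm1},q_{j+1}^{\pm1}$. Expanding it, we obtain
\[
a_{j+i}=\ph^ia^++(-p)^ia^-+O(\e\ph^{2|i|}).
\]
Let $\tau$ be a small constant, assume $\e\le\tau^4$, and choose $h$ with $p\tau<\ph^h\sqrt\e\le\tau$. Then $h+3\le l$, and
\begin{equation}\label{eq:inout}
\sum_{|i|\le h}|a_{j+i}|\le C\tau,\qquad|a_{j+h}\times a_{j-h}|\ge c\tau^2 .
\end{equation}

Put $E=E_{j-l}$, and suppose that $E_{j+l}>(1-\Delta_*)E$. For $|i-j|\le h$, Lemma~\ref{lem:E} gives
\[
|\xi_i|\ge c\sqrt E,\qquad|\xi_i-\xi_{i-1}|+|a_i\times\xi_i|\le C\sqrt{\Delta_*E}.
\]
By \eqref{eq:xi}, the vector $\xi_i+p^2\xi_{i-1}$ changes by $p^2(R_i-1)\xi_{i-1}$ when $i$ increases by one. The first bound in \eqref{eq:inout} therefore gives
\[
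|\xi_{j+h}-\xi_{j-h}|\le C\bigl(\tau+\sqrt{\Delta_*}\bigr)\sqrt E .
\]
We now apply \eqref{eq:sine} to $y=\xi_{j-h}$, $b=a_{j-h}$ and $\tilde b=a_{j+h}$. It yields $c\tau^2\le C\tau(\tau^2+\sqrt{\Delta_*})$. This is false if $\tau$ is small and $\Delta_*=\tau^4$.
\end{proof}

\subsection{The automorphism with holes}
A segment parallel to $\ee_+$ is called \emph{unstable}. The length $13$ below is chosen because it exceeds $4\pi$.

\begin{lemma}\label{lem:holes}
There are $r_0,L_0>0$ such that the following hold for $0<\varrho\le r_0$, $L\ge L_0$, and any unstable segment $Y$ of length $13$.
\begin{enumerate}
\item $Y$ contains at least $c\ph^Le^{-C\varrho^2L}$ segments of length $13\ph^{-L}$, with disjoint interiors, on which $\rho(M^iy)>\varrho+r_0\ph^{-i}$ for $0\le i\le L$.
\item The set of $y\in Y$ with $\rho(M^iy)\ge\varrho$ for $0\le i\le L$ has length at most $Ce^{-c\varrho^2L}$.
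\end{enumerate}
\end{lemma}

\begin{proof}
A rectangle of area $A$ with sides parallel to $\ee_\pm$ contains between $cA-1$ and $CA+1$ points of $\Gamma$. Indeed, a power of $M$ makes it nearly a square, and preserves both $\Gamma$ and the area.

(1) Cut $Y$ into $\lfloor\ph^L\rfloor$ pieces of length $13\ph^{-L}$ and a remainder, and put $\varrho_i=\varrho+r_0\ph^{-i}$. At most $1+C\ph^i\varrho_i$ lattice points lie within $\varrho_i$ of $M^iY$. Each of them rules out at most $2+\ph^{L-i}\varrho_i$ pieces. Summing over $i\le L$, we lose at most
\[
C\bigl(L+\ph^L(r_0+L\varrho^2)\bigr)
\]
pieces. For suitable constants, at least $\ph^L/2$ pieces remain when $L_0\le L\le c\varrho^{-2}$. Their images under $M^L$ are again unstable segments of length $13$. For general $L$, we split $L$ into at most $1+C\varrho^2L$ parts in this range and iterate.

(2) Put $l=\lfloor\log_\ph(1/\varrho)\rfloor$ and $\Pi=\{\varrho/4\le u_+\le\varrho/3,\ |u_-|\le\varrho/2\}$. Then $\rho<\varrho$ on $\Gamma+\Pi$. For $2l<i\le3l$, the set $Y_i=\{y\in Y;\,M^iy\in\Gamma+\Pi\}$ contains at least $c\ph^i\varrho$ disjoint segments of length $\ph^{-i}\varrho/12$.

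The sets $Y_i$ are mutually disjoint. Indeed, for $1\le h\le l$, the set $M^h\Pi$ lies in the unit disc and in $\{u_+>\varrho/3\}$, so it misses $\Gamma+\Pi$. The above segments thus have total length at least $cl\varrho^2$, and each is much longer than $\ph^{-5l}$. Hence the rest of $Y$ is covered by at most $(1-cl\varrho^2)\ph^{5l}$ segments of length $13\ph^{-5l}$. We apply $M^{5l}$ to these and repeat the argument, $\lfloor L/5l\rfloor$ times in all.
\end{proof}

\section{Estimates on intervals of momenta}\label{sec:est}
\subsection{Lower bound}
Once a trace has oscillated on an interval, its successors oscillate at almost the maximal rate.

\begin{proposition}\label{prop:low}
For $0<d\le1$ and an integer $J\ge0$, there is $\e_0=\e_0(d,J)>0$ with the following property. Let $I$ be a compact interval with $|I|\le\e_0$ on which $\e\le\be\le\e_0$. Suppose that $\arccos x_j$ has oscillation at least $d$ on $I$. Let $n\ge j+1/\e_0$, and let $Q=q_{n_l}\cdots q_{n_1}$ with $n=n_1>\dots>n_l\ge n-J$. Then
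\[
\int_I|Q'|\,dk\ge c\,d\,\ph^{n-j}e^{-C\be n},
\]
where $c$ and $C$ do not depend on $d$ or $J$.
\end{proposition}

\begin{proof}
We first find an arc which is transversal to the stable direction. By \eqref{eq:axis}, the set $\theta_j(I)\subset\cP$ has diameter at least $d/2$. We may replace $j$ by the least index with this property. Then $j>10$ by \eqref{eq:pseudo}. Being connected, $\theta_j(I)$ contains a point with $\rho\ge d/5$. So there is a subinterval $I_1$ on which a continuous representative $\theta_j$ runs inside a disc of radius $d/10$ in $\{\rho\ge d/10\}$, from its center to its boundary.

We claim that $u_+(\theta_j)$ has oscillation at least $d/20$ on $I_1$. Otherwise $u_-(\theta_j)$ has oscillation at least $d/20$. The arc $M^{-10}\theta_j(I_1)$ then passes within $d/1000$ of three points $y-d\ee_-$, $y$, $y+d\ee_-$. One of the two points $2y\pm d\ee_-$ is at distance at least $d$ from $2\Gamma$, so the three points have diameter at least $d$ in $\cP$. By \eqref{eq:pseudo}, $\theta_{j-10}(I)$ has diameter at least $d/2$. This contradicts the choice of $j$.

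Consider the model orbit on $I_1$ starting at $j$. Let $j_1$ be the least integer with $\ph^{j_1-j}d\ge300+1/r_0$. If $\e_0$ is small, then $\rho(\vt_i)\ge r$ for $j\le i\le j_1$, because $\rho(M\theta)\ge p\rho(\theta)$. Moreover, the oscillation of $u_+(\vt_{j_1})$ is at least $14$, and that of $u_-(\vt_{j_1})$ is at most $r_0$. Fix $k_*\in I_1$, and put
\[
L=n-j_1,\qquad U(k)=\ph^{-L}u_+(\vt_n(k)),\qquad y(k)=U(k)\ee_++u_-(\vt_{j_1}(k_*))\ee_- .
\]
By \eqref{eq:shadow}, applied from the index $j_1$,
\[
|\vt_{j_1+i}(k)-M^iy(k)|\le r/10+r_0\ph^{-i}\qquad(0\le i\le L).
\]
In particular, $y(I_1)$ contains an unstable segment $Y$ of length $13$.

Apply Lemma~\ref{lem:holes} (1) to $Y$ with $\varrho=2r$. If $y(k)$ lies in one of the resulting segments, then $\rho(\vt_i(k))\ge r$ up to $i=n$. The model orbit is then the true one. We use \eqref{eq:axis} at the index $n-J$, and write $Q$ as a word in $q_{n-J}$ and $q_{n-J+1}$. This gives
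\[
\re Q(k)=\cos\Bigl(\sum_{h=1}^l\bigl(M^{n_h-j_1}y(k)\bigr)^0\Bigr)+O\bigl(\ph^J(r+\ph^{J-L})\bigr).
\]
The error is at most $1/4$ if $\e_0$ is small. The argument of the cosine is an affine function of $U$ with slope at least $\ph^L/2$. Hence the cosine takes both values $\pm1$ on each of our segments. Since $U$ is continuous, the corresponding values of $U$ are attained, in increasing order, along a monotone sequence of points $k$. Each segment thus contributes at least $1$ to the variation of $\re Q$. Their number is at least $c\ph^Le^{-C\be L}$, and $\ph^L\ge cd\ph^{n-j}$.
\end{proof}

\subsection{Upper bound}
Estimate \eqref{eq:crude} gives decay after $\e^{-2}$ steps. On average over $k$, it begins after $\e^{-1}$ steps.

\begin{proposition}\label{prop:up}
There is $\lambda_0$ with the following property. Let $I$ be a compact interval, and let $I^*$ be the concentric interval of twice its length. Suppose that
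\[
\be/10\le\e\le\be\quad\text{and}\quad E_{\lfloor n/4\rfloor}\le\Lambda^2\qquad\text{on }I^*,
\]
where $\be\le n^{-1/3}$, $\lambda:=n\be\ge\lambda_0$, and $\min(|I|,\Lambda)\ge\ph^{-n/8}$. Then
\[
\int_IE_n\,dk\le C\lambda^{-4}\Lambda^2|I| .
\]
\end{proposition}

\begin{proof}
Put $\eta=\lambda^{-2}$ and $\cB=\{k\in I;\,E_n(k)\ge\eta^2\Lambda^2\}$. It suffices to prove $|\cB|\le C\lambda^{-4}|I|$. Note that $n$ is large and $\be$ is small if $\lambda_0$ is large.

Fix a small constant $\Delta<\Delta_*$. Choose $H=\lceil5\Delta^{-1}\log\lambda\rceil$ consecutive windows of indices $[i_0,i_0+5L]$ inside $[n/2,n]$, with $L=\lfloor n/11H\rfloor$. For large $\lambda_0$, both $L/\log(1/\be)$ and $\be L\ge c\lambda/\log\lambda$ are large. Since $(1-\Delta)^H<\eta^2$, each $k\in\cB$ satisfies
\begin{equation}\label{eq:window}
E_{i_0+5L}(k)\ge(1-\Delta)E_{i_0}(k)
\end{equation}
for some window. We fix a window, and denote by $\cB_0$ the compact set of $k\in\cB$ satisfying \eqref{eq:window}. By Lemma~\ref{lem:loss} (2),
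\begin{equation}\label{eq:nocoll}
\rho_i(k)\ge r\qquad(k\in\cB_0,\ i_0+L\le i\le i_0+4L).
\end{equation}
We shall show that $\cB_0$ has small density in an interval around each of its points.

Let $k_*\in\cB_0$. By Lemma~\ref{lem:loss} (1), there is $j\in[i_0+L,i_0+2L]$ with $\rho_j(k_*)\ge c$. Since $D_j\le2\Delta E_j$ at $k_*$, estimate \eqref{eq:der} gives, for a suitable representative,
\[
\theta_j'(k_*)=\ph^{j+1}\sqrt{E_j(k_*)}\,\bigl(\ee_++O(\sqrt\Delta+\sqrt{\be})\bigr).
\]
By \eqref{eq:second} and $\Lambda^2\ph^j\ge\ph^{n/4}$, the first and second derivatives of $q_j,q_{j+1}$ on $I^*$ are $O(\Lambda\ph^j)$ and $O(\Lambda^2\ph^{2j})$. By \eqref{eq:theta}, the same bounds hold for $\theta_j$ as long as $\rho_j$ is bounded below. Let $I_*\subset I^*$ be the open interval with center $k_*$ and length $c_1\eta/(\Lambda\ph^j)$, where $c_1$ is a small constant. Then $\theta_j(I_*)$ has diameter at most $1$, and
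\begin{equation}\label{eq:cone}
u_+(\theta_j')\ge\max\bigl(|u_-(\theta_j')|,\,\eta\Lambda\ph^j\bigr)\qquad\text{on }I_* .
\end{equation}

Consider the model orbit on $I_*$ starting at $j$. By \eqref{eq:gt},
\[
|\vt_{i+1}'-M\vt_i'|\le|\vt_i'|/100+2/r .
\]
Also $\eta\Lambda\ph^j\ge n^{-2}\ph^{3n/8}\ge200/r$. By induction, \eqref{eq:cone} remains true with $\vt_i'$ in place of $\theta_j'$ for all $i\ge j$. Thus $u_+(\vt_i)$ is increasing on $I_*$.

Fix $i\in[i_0+3L,i_0+4L]$, and put
\[
U=\ph^{j-i}u_+(\vt_i),\qquad y=U\ee_++u_-(\theta_j(k_*))\ee_- .
\]
By \eqref{eq:shadow}, $y(I_*)$ lies in an unstable segment $Y$ of length $13$. Let $l_0=\lceil\log_\ph(10/r)\rceil\le L/2$. By \eqref{eq:shadow} and \eqref{eq:nocoll}, we have $\rho(M^ly(k))\ge r/2$ for $k\in\cB_0\cap I_*$ and $l_0\le l\le L$. We cover $M^{l_0}Y$ by $\lceil\ph^{l_0}\rceil$ segments of length $13$, and apply Lemma~\ref{lem:holes} (2) to each. This gives $|U(\cB_0\cap I_*)|\le Ce^{-c\be L}$. As $U$ is increasing,
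\begin{equation}\label{eq:int}
\int_{\cB_0\cap I_*}\ph^{-i}u_+(\vt_i')\,dk\le C\ph^{-j}e^{-c\be L}.
\end{equation}

For $k\in\cB_0$, the sum of $D_i$ over $i\in[i_0+3L,i_0+4L]$ is at most $3\Delta E_{i_0}$. Since $\be L$ is large, at least half of these indices satisfy $D_i\le\be E_i$. For them, the integrand in \eqref{eq:int} is at least $\eta\Lambda$, by \eqref{eq:speed}. Averaging \eqref{eq:int} over $i$, we obtain
\[
|\cB_0\cap I_*|\le C\eta^{-2}e^{-c\be L}|I_*| .
\]
Finitely many of the intervals $I_*$ cover $\cB_0$, and we can choose them so that no point lies in three. Summing over them and over the windows gives
\[
|\cB|\le CH\lambda^4e^{-c\lambda/\log\lambda}|I|\le C\lambda^{-4}|I|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sum}
Assume \eqref{eq:b} with $b>0$. Let $n$ be large, let $\Lambda_0\ge n^{-2}$, and suppose that
\begin{equation}\label{eq:apriori}
E_{\lfloor n/4\rfloor}(k)\le\Lambda_0^2(1+bn|k|)^2\qquad(|k|\le n^{-1/3}).
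\end{equation}
Then $\|\xi_n\|^2\le C\Lambda_0^2/(bn)+C\exp(-cb^2n^{1/3})$.
\end{corollary}

\begin{proof}
The function $E_n$ is $\pi$-periodic. By monotonicity, the region $|k|\le\lambda_0/(bn)$ contributes $O(\Lambda_0^2/(bn))$ to its integral. For dyadic $h$ between $\lambda_0/(bn)$ and $n^{-1/3}/3$, we apply Proposition~\ref{prop:up} to $\pm[h,2h]$, with $\be=5bh/2$ and $\Lambda=\Lambda_0(1+\lambda)$. The contribution is $O(\lambda^{-1}\Lambda_0^2/(bn))$, and these terms form a geometric series. On $n^{-1/3}/3\le|k|\le\pi/2$, we use \eqref{eq:crude}.
\end{proof}

\section{Proof of the long-time behavior}\label{sec:proof}
From now on, the coins have the form \eqref{eq:normal}, and $n$ is determined by $F_n\le t<F_{n+1}$. Thus $t\asymp\ph^n$. The constants in $O(\cdot)$ may now depend on the coins.

\subsection{The order $t^2/\log t$}
Condition \eqref{eq:apriori} always holds with $\Lambda_0=1$. Corollary~\ref{cor:sum}, \eqref{eq:zeck} and Lemma~\ref{lem:var} then give $\sigma(t)^2=O(t^2/\log t)$. This is the upper bound in Theorem~\ref{thm:all}, Theorem~\ref{thm:sharp} (1) and Theorem~\ref{thm:gen} (2).

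\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp} (1) and Theorem~\ref{thm:gen} (2)]
We first show that
\begin{equation}\label{eq:ball}
\liminf_{t\to\infty}|v_t(0)|/t>0 .
\end{equation}
If $N\cdot e_3\neq0$, this follows from $N\cdot v_t(0)=t\,N\cdot e_3$. For the coins \eqref{eq:real}, recall that the first $s$ letters of the Fibonacci word contain $\lfloor(s+1)p\rfloor$ letters $A$. Hence
\begin{equation}\label{eq:Phi}
W_s(0)=e^{\Phi_se_1},\qquad\Phi_s=s\beta+\delta\lfloor(s+1)p\rfloor,\qquad
z_s:=W_s(0)^{-1}e_3W_s(0)=\cos2\Phi_s\,e_3+\sin2\Phi_s\,e_2 .
\end{equation}
If $\sin\omega_\ell=0$, then $e^{2i\Phi_s}$ is a unimodular constant times $e^{-2i(\delta+\pi\ell)\{(s+1)p\}}$, where $\{\cdot\}$ is the fractional part. By equidistribution, $|v_t(0)|/t\to|\sin\delta|/|\delta+\pi\ell|>0$.

By \eqref{eq:ball} and Lemma~\ref{lem:E}, at $k=0$ the norm $|\xi_j|$ tends to some $\xi_\infty>0$, and $|a_j\times\xi_j|\to0$. So $q_j(0)$ is within $o(1)$ of the circle $\exp(\R\xi_j(0))$. By \eqref{eq:second},
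\[
q_j(s\ph^{-j})=q_j(0)e^{s\xi_j(0)}+O(s^2).
\]
The function $\arccos\re q$ is the spherical distance from $q$ to $1$. For small $s_0$, the oscillation of $\arccos x_j$ on $[0,s_0\ph^{-j}]$ is therefore at least $s_0\xi_\infty/2-O(s_0^2)-o(1)$. Hence there is $d>0$ such that this oscillation on $[0,\ph^{-j}]$ is at least $d$ for all large $j$.

Take $I=[0,1/n]$, $\be=1/n$ and $j=\lceil\log_\ph n\rceil$. In \eqref{eq:zeck}, write $W_t=PQ$, where $Q$ collects the factors with index at least $n-J$. By Proposition~\ref{prop:low}, for large $n$,
\[
\int_I|v_t|\,dk\ge\int_I|Q'|\,dk-\int_I|P'|\,dk\ge(cd-C\ph^{-J})\frac{\ph^n}{n}.
\]
We fix $J$ so that the bracket is positive. The Cauchy--Schwarz inequality then bounds $\|v_t\|^2$ from below by a positive multiple of $\ph^{2n}/n$. Lemma~\ref{lem:var} ends the proof.
\end{proof}

\subsection{The order $t^2/(\log t)^3$}
For Diophantine angles, small momenta obey a quadratic dispersion relation.

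\begin{lemma}\label{lem:mass}
Let $(\alpha,\beta)$ be Diophantine. Then \eqref{eq:m} converges absolutely, and
\[
e^{-\Phi_te_1}W_t(y/\sqrt t)\longrightarrow e^{my^2e_1}\qquad(t\to\infty)
\]
locally uniformly in $y\in\C$.
\end{lemma}

\begin{proof}
Put $Z_t=\sum_{s\le t}z_s$ and $\cA_t=\sum_{1\le l<s\le t}\sin2(\Phi_s-\Phi_l)$. We first prove that, for every $\nu>0$,
\begin{equation}\label{eq:sums}
Z_t=O(t^\nu),\qquad\cA_t=mt+O(t^\nu).
\end{equation}
Since $|\sin\pi ph|\ge c/|h|$ for $h\neq0$, the points $\omega_\ell$ with $|\ell|\le L$ are $c/L$-separated modulo $\pi$. Together with the Diophantine condition, this gives $\sum_{|\ell|\le L}|\sin\omega_\ell|^{-1}=O(L^{1+\nu})$ for every $\nu>0$. By dyadic summation, the terms of \eqref{eq:m} with $|\ell|>L$ have absolute sum $O(L^{-1/2})$. In the same way, for $L=t^4$,
\begin{equation}\label{eq:div}
\sum_{|\ell|\le L}\frac1{(1+|\ell|)|\sin\omega_\ell|}+\sum_{0<|h|\le2L}\frac1{|h|\,|\sin\pi ph|}=O(t^{\nu/2}).
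\end{equation}

The Fourier series of $e^{-2i\delta\{x\}}$, truncated at $|\ell|\le L$, has error $O(1/(L\dist(x,\Z)))$. Hence, by \eqref{eq:Phi},
\[
e^{2i\Phi_s}=\sum_{|\ell|\le L}\gamma_\ell e^{2is\omega_\ell}+O(t^{-3})\quad(s\le t),\qquad|\gamma_\ell|=\frac{|\sin\delta|}{|\delta+\pi\ell|}.
\]
The bound on $Z_t$ follows from \eqref{eq:div}. For $\cA_t$, put $G(\omega,\tilde\omega)=\sum_{1\le l<s\le t}e^{2i(s\omega-l\tilde\omega)}$. Summing geometric series, we get
\[
\im G(\omega,\omega)=\frac t2\cot\omega+O\Bigl(\frac1{\sin^2\omega}\Bigr),\qquad
|G(\omega,\tilde\omega)|+|G(\tilde\omega,\omega)|\le\frac C{|\sin\omega|}\Bigl(\frac1{|\sin\tilde\omega|}+\frac1{|\sin(\omega-\tilde\omega)|}\Bigr).
\]
The diagonal terms of $\cA_t$ give $mt+O(t^\nu)$. For an off-diagonal pair with $|\ell|\le|\tilde\ell|$, we use the second bound with $\omega=\omega_\ell$, and $|\gamma_{\tilde\ell}|=O(|\ell-\tilde\ell|^{-1})$. By \eqref{eq:div}, these terms sum to $O(t^\nu)$. This proves \eqref{eq:sums}.

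Now fix $\nu<1/6$, and let $k=y/\sqrt t$ with $y$ in a compact subset of $\C$. The matrices $G_s=e^{-\Phi_se_1}W_s(k)$ satisfy $G_s=e^{kz_s}G_{s-1}$. Put
\[
Y_s=kZ_s+k^2(\cA_s-ms)e_1=O(t^{\nu-1/2})\qquad(s\le t).
\]
We have $\frac12[z_s,Z_{s-1}]=(\cA_s-\cA_{s-1})e_1$. The Baker--Campbell--Hausdorff formula therefore gives
\[
e^{-Y_s}e^{kz_s}e^{Y_{s-1}}=e^{mk^2e_1}+O(t^{3\nu-3/2}).
\]
Each of these matrices has norm $1+O(1/t)$. Multiplying them for $1\le s\le t$, we obtain $e^{-Y_t}G_t=e^{my^2e_1}+O(t^{3\nu-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (2)]
Here $b=|\sin\delta|$, and $c,C$ are absolute. By Lemma~\ref{lem:mass} and Cauchy's formula, $v_s(y/\sqrt s)/\sqrt s\to2my\,e_1$ locally uniformly as $s\to\infty$. Given $|k|\le n^{-1/3}$, we use this at $s=F_j$ and $s=F_{j+1}$, where $F_j\asymp(|k|+1/(bn))^{-2}$. Then $j\to\infty$ and $j\le n/4$. By monotonicity of the energy, \eqref{eq:apriori} holds with
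\begin{equation}\label{eq:L0}
\Lambda_0=\frac{C|m|+o(1)}{bn}.
\end{equation}
Corollary~\ref{cor:sum} gives $\|\xi_n\|^2\le(Cm^2+o(1))(bn)^{-3}$. The upper bound follows from \eqref{eq:zeck} and Lemma~\ref{lem:var}.

For the lower bound, let $m\neq0$. Take $h=1/(bn)$, $I=[0,h]$ and $\be=1/n$. Let $j$ be the least index with $|m|h^2F_j\ge2\pi$. By Lemma~\ref{lem:mass},
\[
x_j(k)=\cos(\Phi_{F_j}+mF_jk^2)+o(1)\qquad\text{on }I .
\]
So Proposition~\ref{prop:low} applies with $d=1$. We write $W_t=PQ$ as before, and estimate $P'$ by \eqref{eq:apriori} and \eqref{eq:L0}. For large $n$, this gives
\[
\int_I|v_t|\,dk\ge(c-C\ph^{-J})\,|m|h^2\ph^n-C\ph^{n/4}.
\]
We fix an absolute $J$ which makes the bracket positive. By the Cauchy--Schwarz inequality, $\|v_t\|^2\ge cm^2h^3\ph^{2n}$ for large $n$. Lemma~\ref{lem:var} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (3)]
Fix $\delta$, and write $\omega_\ell=\beta+p(\delta+\pi\ell)$. By the Borel--Cantelli lemma, the pair is Diophantine for almost every $\beta$. For $\im\beta>0$, the series \eqref{eq:m} defines a holomorphic function with negative imaginary part. Since $|\cot(x+iy)|\le1/|\sin x|$, its vertical limit at each Diophantine $\beta$ is $m$. The function $m/(m-i)$ is bounded, holomorphic and not identically zero, so its boundary values are non-zero almost everywhere. Fubini's theorem gives the first assertion.

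If $\alpha,\beta\in\pi\mathbb Q$, then $\omega_\ell/\pi=(a+h_\ell p)/q$, with fixed integers $a,q$ and integers $0\neq h_\ell=O(1+|\ell|)$. As $p$ is a quadratic irrational, $(1+|\ell|)|\sin\omega_\ell|$ is bounded below.

It remains to treat the example. Put $\zeta_n=\sum_{s\le F_n}e^{2i\Phi_s}$ and $\eta_n=e^{2i\Phi_{F_n}}$ for $n\ge1$, and $\zeta_0=\eta_0=e^{2i\beta}$. Concatenation of words gives
\[
\eta_{n+1}=\eta_n\eta_{n-1},\qquad\zeta_{n+1}=\zeta_n+\eta_n\zeta_{n-1},\qquad
\cA_{F_{n+1}}=\cA_{F_n}+\cA_{F_{n-1}}+\im(\zeta_{n+1}\bar\zeta_n).
\]
Since $F_n+pF_{n-1}=\ph^n$, it follows from \eqref{eq:sums} that
\[
m=\sum_{n\ge1}\ph^{-n-1}\im(\zeta_{n+1}\bar\zeta_n).
\]
For $(\pi/3,\pi/6)$, the recursion takes place in $\Z[e^{i\pi/3}]$, and $\eta_n$ has period $24$. Direct computation gives $|\zeta_n|\le3$ for $n<24$, and $\zeta_{n+24}=\zeta_n+3(1-\eta_n)$ for $n=0,1$. The recursion extends the last identity to all $n$. Thus $|\zeta_n|\le3+n/4$. The first eleven values of $\frac2{\sqrt3}\im(\zeta_{n+1}\bar\zeta_n)$ are
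\[
1,\ 1,\ -2,\ 0,\ 2,\ 2,\ -4,\ 2,\ -1,\ 1,\ -1 .
\]
The corresponding terms of the series sum to more than $0.38$. The remaining terms have absolute sum less than $0.25$. Hence $m>0$.
\end{proof}

\subsection{The exponent for arbitrary angles}\label{sec:exp}
Consider the trace map and its invariant,
\[
T(x,y,z)=(y,z,2yz-x),\qquad V(x,y,z)=x^2+y^2+z^2-2xyz-1 .
\]
For the coins \eqref{eq:real}, the identity $x_{n+1}=2x_nx_{n-1}-x_{n-2}$ holds with $x_{-1}=\cos\delta$. Hence
\[
(x_{n-1},x_n,x_{n+1})=T^n\Xi(\cos k),\qquad\Xi(\tau)=(\cos\delta,\,\tau\cos\beta,\,\tau\cos\alpha).
\]
We have $V(\Xi(\tau))=(\tau^2-1)\sin^2\delta$. We shall also let $\tau$ exceed $1$, and use two known facts.

\begin{enumerate}
\item[(a)] (S\"ut\H o \cite{Su}.) A real solution of $x_{n+1}=2x_nx_{n-1}-x_{n-2}$ with $|x_{-1}|\le1$ is unbounded if and only if two consecutive terms have modulus greater than $1$. If it is bounded and $V\ge0$, then $|x_n|\le1+\sqrt V$ for all $n$.
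\item[(b)] (Cantat \cite{Ca}; see \cite{Cas} and \cite{DG1} for large and small $V_0$.) For every $V_0>0$, the points of the real surface $\{V=V_0\}$ with bounded two-sided orbit form a compact hyperbolic set for the restriction of $T$. This set is homeomorphic to a Cantor set.
\end{enumerate}

\begin{lemma}\label{lem:sep}
If $\delta\notin\pi\Z$ and $(\alpha,\beta)\notin(\frac\pi2\Z)^2$, then $\sup_j|x_j(k)-x_j(0)|$ does not tend to $0$ as $k\downarrow0$.
\end{lemma}

\begin{proof}
We start with a continuation principle. Let $\tau_1\ge1$. Suppose that the orbit of $\Xi(\tau_1)$ is bounded, and accumulates only on a compact hyperbolic set in the regular part of its level surface. Suppose also that
\begin{equation}\label{eq:equi}
\sup_{j\ge0}|T^j\Xi(\tau)-T^j\Xi(\tau_1)|\to0\qquad(\tau\uparrow\tau_1).
\end{equation}
Then the orbit of $\Xi(\tau)$ is bounded for all $\tau$ near $\tau_1$.

To see this, let $j_0$ be large. For $j\ge j_0$, we use as coordinates the invariant $V$ and a pair $y$ of affine functions vanishing at $T^j\Xi(\tau_1)$, on neighborhoods of uniform size. On the level $V(\Xi(\tau))$, the dynamics reads
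\[
y_{j+1}=A_jy_j+f_j(y_j,\tau).
\]
Here $(A_j)$ has an exponential dichotomy, and the functions $f_j=O(|y|^2+|\tau-\tau_1|)$ are holomorphic in a fixed polydisc. For complex $\tau$ near $\tau_1$, the contraction principle in $l^\infty$ (the Lyapunov--Perron method) gives a unique small solution whose stable component at $j_0$ is that of $T^{j_0}\Xi(\tau)$. It is holomorphic in $\tau$. By \eqref{eq:equi} and uniqueness, it starts at $T^{j_0}\Xi(\tau)$ for real $\tau<\tau_1$ close to $\tau_1$. By the identity theorem, it does so for all $\tau$ near $\tau_1$. This proves the principle.

Now suppose that the lemma fails, so that \eqref{eq:equi} holds for $\tau_1=1$. The orbit $M^j(\beta,\alpha)$ must stay away from $\Gamma$. Otherwise it would spend arbitrarily long stretches arbitrarily close to $\Gamma$, and \eqref{eq:equi} would contradict Lemma~\ref{lem:loss} (1) for a small $k>0$. Off $\Gamma$, the map $\theta\mapsto(\cos\theta^0,\cos\theta^1,\cos(\theta^0+\theta^1))$ is a local diffeomorphism into the regular part of $\{V=0\}$, and it intertwines $M$ and $T$. So the principle applies at $\tau_1=1$, and the orbit of $\Xi(\tau)$ is bounded for all $\tau$ slightly larger than $1$.

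On the other hand, the orbit is unbounded for large $\tau$. By (a), it suffices to find two consecutive terms which are non-zero multiples of $\tau$. If $\cos\alpha\cos\beta\neq0$, we take $x_0,x_1$. Otherwise exactly one of the two cosines vanishes, and $a:=\cos\delta\neq0$. If $\cos\alpha=0$, then $x_3=-x_0$ and $x_4=2ax_0$. If $\cos\beta=0$, then $x_3=-2ax_1$ and $x_4=(4a^2-1)x_1$. In the remaining case, where also $4a^2=1$, we have $x_6=2ax_1$ and $x_7=x_1$.

Let $\tau_1\in(1,\infty)$ be the largest number such that the orbit is bounded for all $\tau\in[1,\tau_1)$. By (a), the orbits are uniformly bounded for $\tau\in[1,\tau_1]$. We claim that \eqref{eq:equi} holds at $\tau_1$. If not, there are $\tau^{(i)}\uparrow\tau_1$ and $j_i\to\infty$ such that the arcs $T^{j_i}\Xi([\tau^{(i)},\tau_1])$ have diameters bounded below. A Hausdorff limit of these arcs is a connected set with more than one point. It lies in $\{V=V(\Xi(\tau_1))\}$, and all its points have bounded two-sided orbits. This contradicts (b).

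By (b), the principle now applies at $\tau_1$. This contradicts the maximality of $\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Only the second assertion remains. By Lemma~\ref{lem:sep}, there is $d\in(0,1]$ with the following property: for every $h>0$, some $\arccos x_j$ has oscillation at least $d$ on $[0,h]$. For small $h$, we apply Proposition~\ref{prop:low} with $I=[0,h]$, $\be=h$ and $Q=q_n$. It gives
\[
\liminf_{n\to\infty}\frac1n\log\|v_{F_n}\|\ge\log\ph-Ch .
\]
We let $h\to0$, and use Lemma~\ref{lem:var} together with $\sigma(t)\le t$.
\end{proof}

\end{document}
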